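\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\tw}{\mathtt w}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lip}{Lip}

\title{Non relativistic limit of Klein-Gordon KAM tori:\\
a short proof with no loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
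Bambusi, Belloni and Giuliani constructed quasi periodic solutions of the
cubic Klein-Gordon equation on the circle which, for large $c$ and after a
Gauge transformation, stay close to solutions of the cubic NLS for all times.
We give a short self-contained proof of their theorem. It consists of one
recursion, estimated in one norm, in which NLS is the value $c^{-2}=0$ of a
parameter. The approximation is obtained at the rate $c^{-2}$ without loss of
derivatives.
\end{abstract}

\tableofcontents

\section{Main result}

Let $\T=\R/2\pi\Z$ and $a_1=\pm1$. We compare, for large $c$, real solutions
of the Klein-Gordon (KG) equation
\[
c^{-2}u_{tt}-u_{xx}+c^2u+a_1u^3=0,\qquad x\in\T,
\]
with solutions of the NLS equation
\begin{equation}\label{NLS}
\im\varphi_t=-\tfrac12\varphi_{xx}+\tfrac34a_1|\varphi|^2\varphi .
\end{equation}
Setting $\tw=(1-c^{-2}\partial_{xx})^{1/2}$ and
$\psi=(\tw^{1/2}u+\im c^{-2}\tw^{-1/2}u_t)/\sqrt2$ turns KG into
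\begin{equation}\label{KG}
\im\psi_t=c^2\tw\psi+\tfrac{a_1}{4}\,\tw^{-1/2}
\big[\tw^{-1/2}(\psi+\bar\psi)\big]^3 .
\end{equation}
A function $(2\pi)^{-1/2}\sum z_me^{\im mx}$ is identified with the sequence
$z$, and $\ell^{a,p}$ is the space with norm
$\|z\|_{a,p}^2=\sum_m|z_m|^2\jb m^{2p}e^{2a|m|}$.

Fix a set $\cJ\subset\Z$ of cardinality $N\ge3$. For $R>0$ let
$\Xi_0=[\frac12R^2,\frac32R^2]^N$, with coordinates indexed by $\cJ$. For
$\xi\in\Xi_0$ and $\theta\in\T^N$, let $\Psi^0(\theta;\xi)$ be the sequence
with entries $\sqrt{\xi_j}\,e^{-\im\theta_j}$ for $j\in\cJ$ and zero elsewhere.
We write $\one=(1,\dots,1)\in\R^N$.

\begin{theorem}\label{main}
Fix $a\ge0$, $p\ge0$ and $\cJ$. There are $C,R_*>0$ such that, if $0<R<R_*$
and $c\ge C/R$, there exist a compact set $\cW=\cW(c)\subset\R^N$ of positive
measure, Lipeomorphisms onto their images
$\xi^{KG},\xi^{NLS}:\cW\to\Xi_0$ and, for each $\omega\in\cW$, analytic
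embeddings $\Psi^{KG}_\omega,\Psi^{NLS}_\omega:\T^N\to\ell^{a,p}$ with the
following properties. The functions
\[
\psi_\omega(t)=\Psi^{KG}_\omega\big((\omega+c^2\one)t\big),\qquad
\varphi_\omega(t)=\Psi^{NLS}_\omega(\omega t)
\]
solve \eqref{KG} and \eqref{NLS} respectively. For $\bullet=KG,NLS$ and all
$\omega\in\cW$,
\begin{align}
R^{-1}\sup_{\theta\in\T^N}\big\|\Psi^\bullet_\omega(\theta)
-\Psi^0(\theta;\xi^\bullet(\omega))\big\|_{a,p}&\le CR^{1/3},\label{m1}\\
R^{-1}\sup_{t\in\R}\big\|e^{\im c^2t}\psi_\omega(t)-\varphi_\omega(t)
\big\|_{a,p}&\le C(cR)^{-2},\label{m2}\\
|\Xi_0\setminus\xi^\bullet(\cW)|\,/\,|\Xi_0|&\le
C\big(R^{1/3}+(cR)^{-2}\big).\label{m3}
\end{align}
The values $\xi^{NLS}(\omega)$ and $\Psi^{NLS}_\omega$ do not depend on $c$.
\end{theorem}

This contains Theorem 1.1 and Corollary 1.2 of \cite{BBG}, which are the
following statement.

\begin{corollary}\label{cor}
Let $p>9/2$, let $R$ be small and let $c\ge R^{-73/72}$. Then the objects of
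Theorem \ref{main} exist, the left sides of \eqref{m1} and \eqref{m3} are at
most $CR^{1/12}$ and $CR^{1/36}$, and for all $\sigma\in[0,1]$
\[
R^{-1}\sup_{\omega\in\cW}\sup_{t\in\R}
\big\|e^{\im c^2t}\psi_\omega(t)-\varphi_\omega(t)\big\|_{a,p-4\sigma}
\le C\,R^{\frac1{36}-\frac{215}{72}\sigma}c^{-2\sigma}.
\]
In particular, for fixed $R$ and $\sigma>0$ the left side tends to zero as
$c\to\infty$.
\end{corollary}

\begin{remark}
The statement in \cite{BBG} prints $e^{+\im\theta_j}$ in the reference torus,
while the last section of that paper uses the minus sign. Linear solutions of
\eqref{KG} rotate clockwise, so the minus sign is the one compatible with the
frequency $\omega+c^2\one$ and the factor $e^{\im c^2t}$.
\end{remark}

\subsection{Discussions}

Convergence of KG to NLS on bounded time intervals is classical, see for
instance \cite{T,MN}. The uniform in time result on the circle is due to
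\cite{BBG}. It was extended in \cite{CLW} to almost periodic solutions with an
external potential, and in \cite{B} to two-frequency solutions of the complex
KG equation. The range $c\gtrsim1/R$ also appears in \cite{B}.

These three works split the Hamiltonian into an NLS part, a non Gauge invariant
part and a remainder. They follow the three parts through the iteration, and
obtain their best rate in $c$ at the cost of four derivatives. The proof in
\cite{BBG} also uses a Birkhoff normal form theorem for each equation, a
preliminary KAM step with weighted Melnikov conditions, and a long
classification of resonances. For several steps it refers to \cite{P1}. Four
observations make all this unnecessary.

\begin{enumerate}
\item \emph{No splitting is needed.} At $h=c^{-2}=0$ the divisors of the non
Gauge invariant monomials are infinite. With the rule $1/\infty=0$, the KG
recursion makes sense at $h=0$, and its Gauge invariant part is a recursion for
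NLS. The comparison then reduces to a Lipschitz estimate for one scalar
function (Lemma \ref{div}).
\item \emph{The loss of derivatives can be put in the norm.} Momentum
conservation makes the corresponding weight compatible with Poisson brackets
(Lemma \ref{lie}). The weight is harmless on the torus, whose spatial Fourier
index is bounded by its angular one.
\item \emph{No Birkhoff normal form is needed.} Step zero of the same recursion
has divisors of order one and produces the twist (Lemma \ref{first}).
\item \emph{No preliminary step is needed.} Infinitely many distinct divisors
can be small for one angular harmonic $k$ only if $|k|\gtrsim c\ge1/R$. There
the Diophantine exponent absorbs any power of $R$ (Lemma \ref{meas}).
\end{enumerate}

The other ingredients are known, although we prove everything we use.
Frequency matching, the transversality computation for $N\ge3$, and the insight
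that non Gauge invariant terms contribute $O(c^{-2})$ come from \cite{BBG}. The
use of momentum to control resonances follows \cite{BBP,BBG}. Amplitudes as
parameters and the convexity of the dispersion relation come from \cite{KP,P2}.
The form of the KAM step and the treatment of asymptotically linear frequencies
come from \cite{P1}, and decreasing Diophantine constants from \cite{K}.
Measuring polynomials of zero momentum by their largest coefficient is the
method of \cite{FG}; see \cite{BGR} for KAM theory in that spirit. Cut-off
divisors are a common device, see for example \cite{BBHM}. A first step limited
to normal degree two is also used in \cite{DJY}.

\medskip
\noindent\textbf{Notations:} $X\lesssim Y$ means $X\le CY$, with $C$ depending
only on $a,p,\cJ$, and $R$ is always small in terms of these data. Since the
norms increase with $p$, we may assume $p\ge1$. For $k\in\Z^\cJ$, $|k|$ is the
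$\ell^1$ norm. We set $\jb{\cdot}=1+|\cdot|$, $J=\max_{j\in\cJ}|j|$ and
\[
h=c^{-2}\in[0,R^2],\qquad \tw_m=\sqrt{1+hm^2},\qquad
\nu_m=\frac{m^2}{1+\tw_m},\qquad \gamma=R^{7/3}.
\]
For $h>0$ the linear frequencies of \eqref{KG} are
$\lambda_m=c^2\tw_m=c^2+\nu_m$. As a function of a real variable $m$, $\nu$ is
even and
\begin{equation}\label{nu}
\nu'=m/\tw_m,\qquad \nu''=\tw_m^{-3},\qquad
\tfrac12\min(|m|,c)\le|\nu'|\le c .
\end{equation}

\section{Structure of the Klein-Gordon Hamiltonian}

\subsection{The Hamiltonians}

For $(\xi,h)\in\Xi_0\times[0,R^2]$ we introduce coordinates $(\theta,y,\zeta)$
by
\[
z_j=\sqrt{\xi_j+y_j}\,e^{-\im\theta_j}\quad(j\in\cJ),\qquad
z_m=\tw_m^{1/2}\zeta_m\quad(m\notin\cJ).
\]
Hamilton's equations $\dot z=-\im\partial_{\bar z}H$ read $\dot F=\{F,H\}$,
where
\[
\{F,G\}=\partial_\theta F\cdot\partial_yG-\partial_yF\cdot\partial_\theta G
-\im\sum_{m\notin\cJ}\frac1{\tw_m}
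\big(\partial_{\zeta_m}F\,\partial_{\bar\zeta_m}G
-\partial_{\bar\zeta_m}F\,\partial_{\zeta_m}G\big).
\]
Write $\zeta^+=\zeta$ and $\zeta^-=\bar\zeta$. We consider series in the
monomials
\begin{equation}\label{mon}
e^{-\im k\cdot\theta}y^\alpha\zeta_{m_1}^{\sigma_1}\cdots\zeta_{m_d}^{\sigma_d},
\qquad m_i\notin\cJ,
\end{equation}
whose coefficients are functions of $(\xi,h)$, symmetric in the pairs
$(\sigma_i,m_i)$. The \emph{degree} of \eqref{mon} is $2|\alpha|+d$. Its
\emph{momentum} and its \emph{charge} are
\[
\mu=\sum_{j\in\cJ}jk_j+\sum_i\sigma_im_i,\qquad L=\one\cdot k+\sum_i\sigma_i .
\]
Both add under brackets. In each series that we use, all monomials have the
same momentum; for instance, $z_m$ has momentum $m$. A \emph{Hamiltonian} is a
real series of momentum zero. We denote by $\Pi$ the projection on the
monomials of charge zero, that is, on the Gauge invariant ones.

A \emph{normal form} with frequencies $\Omega=(\Omega_m)_{m\in\Z}$ is
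\[
\cN=\mathrm{const}+\sum_{j\in\cJ}(c^2+\Omega_j)y_j
+\sum_{m\notin\cJ}(c^2+\Omega_m)\tw_m\zeta_m\bar\zeta_m ,
\]
where the summand $c^2$ is omitted when $h=0$. We write
$\omega=(\Omega_j)_{j\in\cJ}$. Let $\cN_0$ be the normal form with
$\Omega=\nu$. With the abbreviation $\zeta_j=\tw_j^{-1/2}z_j$ for $j\in\cJ$,
set
\begin{equation}\label{P0}
P_0=\frac{a_1}{32\pi}\sum_{\sigma_1m_1+\dots+\sigma_4m_4=0}
\zeta_{m_1}^{\sigma_1}\zeta_{m_2}^{\sigma_2}
\zeta_{m_3}^{\sigma_3}\zeta_{m_4}^{\sigma_4},\qquad m_i\in\Z .
\end{equation}
Then $\cN_0+P_0$ generates \eqref{KG} for $h>0$, and $\cN_0+\Pi P_0$ generates
\eqref{NLS} for $h=0$.

\subsection{The norm}

For a function $f(\xi,h)$ and $\rho\ge1$, set
\[
|f|_\rho=\sup|f|+\gamma\sup_h\Lip_\xi f
+\frac\gamma\rho\sup_{\xi,\,h>0}\frac{|f(\xi,h)-f(\xi,0)|}{h}.
\]
This norm is submultiplicative, decreases with $\rho$, and satisfies
$|f|_\rho\le T|f|_{T\rho}$ for $T\ge1$. To the monomial \eqref{mon} we attach
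the weight
\[
\rho=\Big(e^{J|k|}\jb\mu\prod_{i}\jb{m_i}\Big)^2 .
\]
The definition of $\mu$ gives, for every $i$,
\begin{equation}\label{mom}
\jb{m_i}\le e^{J|k|}\jb\mu\prod_{i'\ne i}\jb{m_{i'}},
\qquad\text{hence}\qquad\jb{m_i}^4\le\rho .
\end{equation}
The norm of a series with coefficients $F_{k\alpha\vec\sigma\vec m}$ is
\[
\|F\|_{s,r}=\sum_{k,\alpha,d}e^{s|k|}r^{2|\alpha|+d}
\sup_{\vec\sigma,\vec m}|F_{k\alpha\vec\sigma\vec m}|_\rho .
\]
It bounds $|F|$ on the real domain
\[
\cU(r)=\Big\{\theta\in\T^N,\ |y|_\infty<r^2,\
2\sum_m\jb m|\zeta_m|<r\Big\}.
\]
The normal forms below have coefficients $O(\jb m^2)$ for fixed $h$, so they
too are analytic on $\cU(r)$.

Let $r_0=R/2$ and $s_0=(a+6)J+2$. Since $r_0^2\le\xi_j/2$ and $\gamma\le R^2$,
the Taylor coefficients $f_l$ of $\sqrt{\xi_j+y_j}$ in $y_j$ satisfy
$\sum_lr_0^{2l}|f_l|_1\lesssim R$. Now $P_0$ is a finite sum of terms, each the
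product of $4-d$ factors $\zeta_j^\pm$, $j\in\cJ$, and a $d$-linear form with
bounded constant coefficients. Therefore
\begin{equation}\label{init}
\|P_0\|_{s_0,r_0}\lesssim R^4,\qquad \|z_m\|_{s_0,r_0}\lesssim\jb mR .
\end{equation}
For the second bound with $m\notin\cJ$ we used $\tw_m^{1/2}-1\le hm^2$ and
$\rho=\jb m^4$.

\subsection{Brackets and flows}

Write $\ad_GF=\{F,G\}$.

\begin{lemma}\label{lie}
There is a constant $C_0$ with the following property. Let $F$ have momentum
$\mu$, let $G$ be a Hamiltonian, and let $0<\delta\le\frac12$,
$s\ge2J+\delta$ and $\kappa\ge C_0\delta^{-2}r^{-2}\|G\|_{s,r}$. Then
\begin{equation}\label{ad}
\frac1{l!}\|\ad_G^lF\|_{s-\delta,r/2}\le(\kappa/2)^l\|F\|_{s,r},
\qquad l\ge1 .
\end{equation}
If $\kappa\le1$, then for every $(\xi,h)$ and $|t|\le1$ the flow $\phi_G^t$ is
a symplectic map from $\cU(r/4)$ to $\cU(r/2)$, and
$F\circ\phi_G^t=\sum_{l\ge0}t^l\ad_G^lF/l!$.
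\end{lemma}

\begin{proof}
For $0\le t\le\delta$ put $\|\cdot\|_t=\|\cdot\|_{s-t,re^{-t}}$. Suppose first
that $F$ and $G$ consist of single blocks $(k',\alpha',d')$ and
$(k'',\alpha'',d'')$, and let $o'=|k'|+2|\alpha'|+d'$, and similarly $o''$. We
claim that
\begin{equation}\label{block}
\|\{F,G\}\|_t\lesssim r^{-2}o'o''\|F\|_t\|G\|_t .
\end{equation}
The bracket lowers the total degree by two, and the derivatives produce factors
of total size $O(o'o'')$. In the sum over $m$, once the other indices and the
signs are fixed, at most one value $m=m_0$ contributes, because $G$ has
momentum zero.

It remains to compare weights. Let $\rho',\rho''$ be the weights of two
monomials, and let $\rho$ be the weight of a monomial of their bracket, whose
harmonic is $k=k'+k''$. Set $T=e^{2J(|k'|+|k''|-|k|)}\ge1$. Then
\[
\rho'\le T\rho,\qquad \rho''\le T\rho .
\]
This is clear for the terms in $\partial_\theta,\partial_y$. For the others,
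bound the factor $\jb{m_0}$ in $\rho'$ by \eqref{mom} applied to the monomial
of $G$, and the factor $\jb{m_0}$ in $\rho''$ by \eqref{mom} applied to the
monomial of $F$. Since $s-t\ge2J$, the two coefficients $f',f''$ satisfy
\[
e^{(s-t)|k|}|f'f''|_\rho\le e^{(s-t)|k|}\,T\,|f'|_{\rho'}|f''|_{\rho''}
\le e^{(s-t)(|k'|+|k''|)}|f'|_{\rho'}|f''|_{\rho''}.
\]
Finally $|\tw_{m_0}^{-1}|_{\rho''}\le2$, and symmetrizing coefficients does not
increase the norm. This proves \eqref{block}.

Summing over blocks and using $oe^{-to}\le1/t$, we get for general $F,G$
\[
\|\{F,G\}\|_t\lesssim\frac{\|F\|_{t'}\|G\|_0}{r^2\,(t-t')\,t},
\qquad0\le t'<t\le\delta .
\]
Apply this $l$ times, going from $\delta/2$ to $\delta$ in equal steps. As
$l^l\le e^ll!$ and $e^{-\delta}\ge\frac12$, we obtain \eqref{ad}.

In $\partial G/\partial\zeta_m^\pm$ the index $m$ is again determined by the
other indices, and $\jb m$ is bounded by \eqref{mom}. Thus the vector field of
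$G$ is analytic on $\cU(r/2)$, and its $y$ and $\zeta$ components are
$O(\|G\|_{s,r})$ and $O(\|G\|_{s,r}/r)$ in the norms defining $\cU$. For $C_0$
large this gives the flow. The formula for $F\circ\phi^t_G$ is Taylor's formula
in $t$, whose remainder tends to zero by \eqref{ad}.
\end{proof}

\section{The linearized equation}

Given a Hamiltonian $P$, write $P=[P]+\tilde P+P^{\ge3}$. Here $[P]$ contains
the \emph{normal} monomials $1$, $y_j$, $\zeta_m\bar\zeta_m$, the part
$\tilde P$ contains the other monomials of degree at most two, and $P^{\ge3}$
contains the rest.

The \emph{divisor} of the monomial \eqref{mon}, relative to a normal form
$\cN$, is
\[
D=Lc^2+\omega\cdot k+\sum_i\sigma_i\Omega_{m_i}.
\]
At $h=0$ we define $Lc^2$ to be $0$ if $L=0$, and $\infty$ otherwise. When $D$
is finite, $\{\cN,\cdot\}$ multiplies the monomial by $\im D$. To divide by $D$
for all values of the parameters, we use
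\[
\chi_\beta(x)=\frac{x}{\max(x^2,\beta^2)},\qquad\chi_\beta(\infty)=0,
\qquad0<\beta\le1 .
\]
This function is odd, equals $1/x$ for $|x|\ge\beta$, is bounded by
$\min(1/\beta,1/|x|)$, and has Lipschitz constant $\beta^{-2}$.

\subsection{The frequencies}

Put $g=3a_1/8\pi$, $S=\sum_{j\in\cJ}\xi_j/\tw_j$, and $\xi_m=0$ for
$m\notin\cJ$. We call real frequencies $\Omega(\xi,h)$ \emph{admissible} if
\begin{equation}\label{adm}
\Omega_m=\nu_m+\frac{g\,(2S-\xi_m/\tw_m)+\Delta_m}{\tw_m},\qquad
|\Delta_m|_{\jb m^4}\le R^{5/2}\quad(m\in\Z).
\end{equation}
Since $|\nu_m-m^2/2|\le hm^4$, admissible frequencies satisfy
\begin{equation}\label{freq}
|\Omega_m-\nu_m|\lesssim\frac{R^2}{\tw_m},\qquad
\Lip_\xi\Omega_m\lesssim1,\qquad
|\Omega_m(\xi,h)-\Omega_m(\xi,0)|\lesssim h\jb m^4 ,
\end{equation}
and so does $\Omega=\nu$. Let $A=2\,\one\one^T-I$, a symmetric matrix with
eigenvalues $-1$ and $2N-1$. For fixed $h$, admissible frequencies have the
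form
\begin{equation}\label{twist}
\omega=gA\xi+E,\qquad\Omega_m=\frac{2g}{\tw_m}\,\one\cdot\xi+E_m\quad
(m\notin\cJ),\qquad\Lip_\xi E,\ \Lip_\xi E_m\lesssim R^{1/6},
\end{equation}
because $\tw_j=1+O(R^2)$ for $j\in\cJ$ and $\Lip_\xi\Delta_m\le R^{1/6}$.

\begin{lemma}\label{first}
Relative to $\cN_0$, every monomial of $\tilde P_0$ has $|D|\ge\frac12$. The
frequencies of $\cN_0+[P_0]$ are given by \eqref{adm} with $\Delta=0$.
\end{lemma}

\begin{proof}
A monomial of degree at most two comes from a product in \eqref{P0} having at
least two indices in $\cJ$, and its divisor is $Lc^2+\sum_{i=1}^4\sigma_i
\nu_{m_i}$. If $L\ne0$ we may assume $h>0$. For $L=\pm4$ we have
$|D|\ge4c^2$. For $L=\pm2$ we have, with some $j\in\cJ$,
\[
\pm D=\lambda_j+\lambda_m+\lambda_n-\lambda_{j+m+n}
\ge\lambda_j+\lambda_n-c|j|-c|n|\ge c^2-cJ\ge1 ,
\]
by \eqref{nu} and $\lambda_n\ge c|n|$. For $L=0$ we have, with some $j\in\cJ$,
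\[
\pm D=\nu_j+\nu_{j+m+n}-\nu_{j+m}-\nu_{j+n}
=\int_0^m\!\!\int_0^n\nu''(j+s+t)\,dt\,ds .
\]
If $mn\ne0$, the unit square at the origin already contributes at least
$(1+h(J+2)^2)^{-3/2}\ge\frac12$ in absolute value. If $mn=0$, the product has
the form $|\zeta_j|^2|\zeta_{j'}|^2$, and its terms of degree at most two are
normal. The products of this form in \eqref{P0} add up to
$g(\sum_m|\zeta_m|^2)^2-\frac g2\sum_m|\zeta_m|^4$, with $m$ ranging over $\Z$.
Substituting $|\zeta_j|^2=(\xi_j+y_j)/\tw_j$ for $j\in\cJ$ gives the stated
frequencies.
\end{proof}

\subsection{Dependence of the divisors on the parameters}

The next lemma handles the singular limit.

\begin{lemma}\label{div}
Assume \eqref{freq}. Every monomial of momentum zero and degree at most two
satisfies
\[
|\chi_\beta(D)|_\rho\lesssim\beta^{-1}+\gamma\jb k\beta^{-2}.
\]
\end{lemma}

\begin{proof}
The first two terms of the norm are bounded using $|\chi_\beta|\le1/\beta$ and
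$\Lip_\xi D\lesssim\jb k$. For the third we show that
\[
|\chi_\beta(D(\xi,h))-\chi_\beta(D(\xi,0))|\lesssim h\rho\beta^{-2}.
\]
If $L=0$, this holds because $|D(\xi,h)-D(\xi,0)|\lesssim h\rho$, by
\eqref{freq} and \eqref{mom}. If $L\ne0$, then $\chi_\beta(D(\xi,0))=0$, and
for $h>0$ we have $|D-Lc^2|\le C\rho$. When $C\rho\le c^2/2$, it follows that
$|\chi_\beta(D)|\le1/|D|\le2h$. Otherwise
$|\chi_\beta(D)|\le1/\beta\le2Ch\rho/\beta$.
\end{proof}

\section{Measure estimates}

Set $\tau=2N+12$ and
\[
\beta_{0,k}=\tfrac12,\qquad\beta_{n,k}=\gamma\,2^{-n}\jb k^{-\tau}\quad(n\ge1).
\]

\begin{lemma}\label{meas}
Let $\Omega$ be admissible, and fix $h\in[0,R^2]$ and $n\ge1$. Consider the set
of $\xi\in\Xi_0$ for which $|D|<\beta_{n,k}$ for some non-normal monomial of
momentum zero and degree at most two. Its measure is
$\lesssim2^{-n/2}\gamma R^{2N-2}$.
\end{lemma}

\begin{proof}
Infinite divisors can be ignored. If $k=0$, the monomial is $\zeta_0^\sigma$ or
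$\zeta_m^\sigma\zeta_{-m}^\sigma$, so $|D|\ge c^2-CR^2\ge1$. From now on fix
$k\ne0$, and write $\beta=\beta_{n,k}$.

\smallskip
\noindent\emph{A single divisor.} Let $b=\sum_i\sigma_i/\tw_{m_i}\in[-2,2]$. By
\eqref{twist}, $D$ is the sum of the linear function
\[
g\,\xi\cdot A\Big(k+\frac{2b}{2N-1}\one\Big)
\]
and a function with Lipschitz constant $O(R^{1/6}|k|)$. Since $N\ge3$, we have
$|2b/(2N-1)|\le\frac45$, so the vector in parentheses has length at least
$|k|_\infty/5$. As $A$ is invertible, $D$ increases with slope $\gtrsim1$ along
a fixed direction. By Fubini's theorem,
\begin{equation}\label{slab}
|\{\xi\in\Xi_0:|D|<\eta\}|\lesssim\eta R^{2N-2}\qquad\text{for all }\eta>0 .
\end{equation}
The same holds for $\omega\cdot k$ plus any constant, which is the case $b=0$.

\smallskip
\noindent\emph{The number of divisors.} For $d\le1$, momentum conservation
leaves at most three divisors. Let $d=2$ and fix the two signs, and hence $L$.
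Put $m=m_1$ and $q=\sigma_1\sum_jjk_j$, so that $|q|\le J|k|$ and
$m_2=-\sigma_1\sigma_2(m+q)$. By \eqref{freq}, $|D|<\beta$ is possible only if
\begin{equation}\label{window}
|Lc^2+\sigma_1\nu_m+\sigma_2\nu_{m+q}|\le C_1|k| ,
\end{equation}
for a suitable constant $C_1$. Let $C_2=J+2C_1$.

\begin{itemize}
\item[(a)] Let $\sigma_1=\sigma_2$. On each half line $\pm m>|q|$ the sequence
$\nu_m+\nu_{m+q}$ is monotone, with increments at least $1$ by \eqref{nu}. So
\eqref{window} holds for $O(|k|)$ values of $m$.
\item[(b)] Let $\sigma_1=-\sigma_2$ and $q=0$. Then $D$ does not depend on $m$.
\item[(c)] Let $\sigma_1=-\sigma_2$, $q\ne0$ and $c>C_2|k|$; this includes
$h=0$. Since $|\nu_{m+q}-\nu_m|\le cJ|k|$, \eqref{window} forces $L=0$. For
$|m|\ge2|q|$ it then gives
\[
\tfrac12\min(|m|/2,c)\le|\nu_{m+q}-\nu_m|\le C_1|k|<c/2 .
\]
Hence $|m|\lesssim|k|$.
\end{itemize}
By \eqref{slab}, these cases exclude a set of measure
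$\lesssim|k|\beta R^{2N-2}$.

\begin{itemize}
\item[(d)] Let $\sigma_1=-\sigma_2$, $q\neq0$ and $c\le C_2|k|$. By
\eqref{freq}, $c^2+\Omega_m=c|m|+O(c^3/|m|)$ for $m\ne0$. Thus for
$|m|>2|q|+\beta^{-1/2}$,
\[
D=Lc^2+\omega\cdot k\pm cq+O(|k|^3\beta^{1/2}).
\]
These $m$ together exclude a subset of two sets of the form \eqref{slab}, with
$\eta\lesssim|k|^3\beta^{1/2}$. There are $O(|k|+\beta^{-1/2})$ other values of
$m$. So the excluded measure is $\lesssim|k|^3\beta^{1/2}R^{2N-2}$. Moreover,
in this case $R^{-1}\le c\lesssim|k|$, whence $\gamma^{-1/2}\lesssim|k|^2$.
\end{itemize}
In all cases the harmonic $k$ excludes a set of measure
$\lesssim2^{-n/2}\gamma|k|^{5-\tau/2}R^{2N-2}$. Since $5-\tau/2=-N-1$, the sum
over $k$ converges.
\end{proof}

\section{KAM theorem}

\subsection{The KAM algorithm}

We start from $\cN_0$, $P_0$ and $Z_m^0=z_m$. For $n\ge0$, let $G_n$ be
obtained from $\tilde P_n$ by multiplying each monomial by
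$\im\chi_{\beta_{n,k}}(D)$, where $D$ is its divisor relative to $\cN_n$. It is
real because $\chi_\beta$ is odd. Then set
\begin{equation}\label{rec}
\begin{gathered}
\cN_{n+1}=\cN_n+[P_n],\qquad
Z^{n+1}_m=\sum_{l\ge0}\frac1{l!}\ad^l_{G_n}Z^n_m,\\
P_{n+1}=P_n^{\ge3}+\sum_{l\ge1}\frac1{l!}\ad_{G_n}^l
\Big(P_n-\frac{\tilde P_n}{l+1}\Big).
\end{gathered}
\end{equation}
These formulas are used for \emph{all} $(\xi,h)\in\Xi_0\times[0,R^2]$,
resonant or not.

Let $\delta_n=2^{-n-2}$ and $s_{n+1}=s_n-2\delta_n$, so that $s_n>s_0-1$. Let
$M=2^{2\tau+5}$. For a large constant $C_*$, independent of $R$ and $n$, define
\[
\e_0=C_*R^2,\qquad\kappa_0=C_*\e_0,\qquad
\kappa_n=C_*M^n\e_n/\gamma\quad(n\ge1),
\]
\[
\e_{n+1}=2\kappa_n^{1/3}\e_n,\qquad r_{n+1}=\kappa_n^{1/3}r_n\quad(n\ge0).
\]
Then $\e_1\lesssim R^{8/3}$, $\kappa_1\lesssim R^{1/3}$, and
$\kappa_{n+1}=2M\kappa_n^{4/3}$ for $n\ge1$. For small $R$ it follows that
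\begin{equation}\label{num}
\kappa_n^{1/3}\le\frac1{4M}\quad(n\ge0),\qquad
\sum_{n\ge0}\kappa_n\lesssim R^{1/3},\qquad
\sum_{n\ge1}\e_n\lesssim R^{8/3}.
\end{equation}

\begin{lemma}\label{iter}
For every $n\ge0$,
\[
\|P_n\|_{s_n,r_n}\le\e_nr_n^2,\qquad
\|Z^n_m\|_{s_n,r_n}\lesssim\jb mR,\qquad
\|Z_m^{n+1}-Z_m^n\|_{s_{n+1},r_{n+1}}\lesssim\kappa_n\jb mR .
\]
The frequencies $\Omega^n$ of $\cN_n$, $n\ge1$, are admissible and converge to
admissible frequencies $\Omega^\infty$.
\end{lemma}

\begin{proof}
The bound on $P_0$ is \eqref{init}. Assume the bounds on $P_0,\dots,P_n$. By
Lemma \ref{first}, $\Omega^1$ has $\Delta=0$. For $1\le l\le n$, adding $[P_l]$
changes $\Delta_m$ by $O(\e_l)$ in the norm $|\cdot|_{\jb m^4}$. By \eqref{num}
the total change is $O(R^{8/3})$, which is at most $R^{5/2}$. So the
frequencies are admissible, and Lemma \ref{div} applies. It gives
\[
\|G_0\|_{s_0-\delta_0,r_0}\lesssim\e_0r_0^2,\qquad
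\|G_n\|_{s_n-\delta_n,r_n}\lesssim
\gamma^{-1}4^n\delta_n^{-2\tau-1}\e_nr_n^2\quad(n\ge1).
\]
Thus, for $C_*$ large, Lemma \ref{lie} applies to $G_n$ with
$(s,\delta,r,\kappa)=(s_n-\delta_n,\delta_n,r_n,\kappa_n)$. In the norm
$\|\cdot\|_{s_{n+1},r_{n+1}}$, the series in $P_{n+1}$ is at most
$\kappa_n\e_nr_n^2$. The term $P_n^{\ge3}$ is at most
$(r_{n+1}/r_n)^3\e_nr_n^2$, which is the same number. The sum of the two is
$\e_{n+1}r_{n+1}^2$, and the induction closes.

Lemma \ref{lie} also gives
$\|Z_m^{n+1}-Z_m^n\|_{s_{n+1},r_{n+1}}\le\kappa_n\|Z_m^n\|_{s_n,r_n}$. The
bounds on $Z_m^n$ now follow from \eqref{init} and \eqref{num}.
\end{proof}

\subsection{The invariant tori}

Let $\omega^h(\xi)=(\Omega_j^\infty(\xi,h))_{j\in\cJ}$.

\begin{theorem}\label{kam}
There are analytic embeddings $\Psi(\cdot\,;\xi,h):\T^N\to\ell^{a,p}$, defined
for $(\xi,h)\in\Xi_0\times[0,R^2]$, such that
\begin{align}
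\|\Psi(\theta;\xi,h)-\Psi^0(\theta;\xi)\|_{a,p}&\lesssim R^{4/3},\label{k1}\\
\|\Psi(\theta;\xi,h)-\Psi(\theta;\xi',0)\|_{a,p}&\lesssim
R^{-1}(|\xi-\xi'|+h),\label{k2}\\
\Psi(\theta+t\one;\xi,0)&=e^{-\im t}\,\Psi(\theta;\xi,0).\label{k3}
\end{align}
For each $h$ there is a compact set $\Xi(h)\subset\Xi_0$, with
$|\Xi_0\setminus\Xi(h)|\lesssim\gamma R^{2N-2}$, such that for $\xi\in\Xi(h)$
the following holds. If $h>0$, then $\Psi((c^2\one+\omega^h(\xi))t;\xi,h)$
solves \eqref{KG}. If $h=0$, then $\Psi(\omega^0(\xi)t;\xi,0)$ solves
\eqref{NLS}.
\end{theorem}

\begin{proof}
\emph{Construction.} Let $\Psi^n(\theta)=(Z_m^n(\theta,0,0))_{m\in\Z}$; for
$n=0$ this is $\Psi^0(\theta;\xi)$. Since $Z_m^n$ has momentum $m$, its value
at $(\theta,0,0)$ is a sum of terms $f_k^ne^{-\im k\cdot\theta}$ with
$\sum_jjk_j=m$. For such a term $\jb m\le e^{J|k|}$, so $\rho\le e^{4J|k|}$.
By Lemma \ref{iter} and the choice of $s_0$,
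\[
\jb m^pe^{a|m|}\,|f_k^{n+1}-f_k^n|_1
\lesssim e^{(a+1)J|k|}\,e^{4J|k|}\,e^{-(s_0-1)|k|}\,\kappa_n\jb mR
\le\kappa_nRe^{-|k|}.
\]
Hence $\Psi^n$ converges in $C^1(\T^N;\ell^{a,p})$ to an analytic map $\Psi$.
By \eqref{num}, $\Psi-\Psi^0$ has $C^1$ norm $O(R^{4/3})$, which gives
\eqref{k1}. It also shows that $\theta\mapsto(-\arg\Psi_j(\theta))_{j\in\cJ}$
is $C^1$ close to the identity, so $\Psi$ is an embedding.

By the definition of $|\cdot|_1$, the values of $\Psi-\Psi^0$ at $(\xi,h)$ and
$(\xi',0)$ differ by $O(R^{4/3}\gamma^{-1}(|\xi-\xi'|+h))$. Now
$R^{4/3}\gamma^{-1}=R^{-1}$, and $\Psi^0$ has Lipschitz constant $O(R^{-1})$ in
$\xi$. This proves \eqref{k2}. At $h=0$ each $G_n$ has charge zero, because
$\chi_\beta(\infty)=0$. So each $Z_m^n$ has charge one, which gives \eqref{k3}.

\smallskip
\noindent\emph{Invariance.} Let $\Xi(h)$ be the complement in $\Xi_0$ of the
union, over $n\ge1$, of the relatively open sets that Lemma \ref{meas}
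associates with $\Omega^n$ and $n$. It is compact and satisfies the measure
estimate. Fix $\xi\in\Xi(h)$, and suppose first that $h>0$. No cut-off is
active at $(\xi,h)$, by the definition of $\Xi(h)$ and by Lemma \ref{first}. So
$\{\cN_n,G_n\}=-\tilde P_n$, and on $\cU(r_{n+1})$
\[
\cN_n\circ\phi^1_{G_n}=\cN_n-\int_0^1\tilde P_n\circ\phi^t_{G_n}\,dt .
\]
Comparing with \eqref{rec} by means of Lemma \ref{lie}, we find
\begin{equation}\label{conj}
(\cN_n+P_n)\circ\phi^1_{G_n}=\cN_{n+1}+P_{n+1},\qquad
Z^n_m\circ\phi^1_{G_n}=Z_m^{n+1}.
\end{equation}
Let $H=\cN_0+P_0$. The map
$\Phi_n=\phi^1_{G_0}\circ\dots\circ\phi^1_{G_{n-1}}$ is symplectic, so
$\{z_m,H\}\circ\Phi_n=\{Z_m^n,\cN_n+P_n\}$. We evaluate this at $(\theta,0,0)$,
and bound $\{Z^n_m,P_n\}$ by \eqref{ad} with $l=1$ and $\delta=\frac12$. The
result is
\[
\{z_m,H\}(\Psi^n(\theta))
=\sum_{j\in\cJ}(c^2+\Omega_j^n)\,\partial_{\theta_j}\Psi^n_m(\theta)
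+O(\jb mR\,\e_n).
\]
The function $\{z_m,H\}$ is the $m$-th component of the vector field of
\eqref{KG}, and it is continuous on $\ell^{a,p}$. Letting $n\to\infty$ proves
the claim for $h>0$.

At $h=0$ we have instead $\{\cN_n,G_n\}=-\Pi\tilde P_n$. Since $G_n$ has charge
zero, $\Pi$ commutes with $\ad_{G_n}$. Also $[\Pi P_n]=[P_n]$. Applying $\Pi$
to \eqref{rec} therefore yields \eqref{conj} with $\Pi P_n,\Pi P_{n+1}$ in
place of $P_n,P_{n+1}$. The same argument, with $H=\cN_0+\Pi P_0$ and $c^2$
omitted, gives a solution of \eqref{NLS}.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{main}}

Fix $h\in(0,R^2]$. By \eqref{twist} and \eqref{freq},
\[
\omega^h=gA\xi+E^h,\qquad\omega^0=gA\xi+E^0,\qquad
\Lip E^h,\ \Lip E^0\lesssim R^{1/6},\qquad|E^h-E^0|\lesssim h .
\]
So $\omega^h$ and $\omega^0$ are Lipeomorphisms of $\Xi_0$ onto their images,
with uniform constants. Define
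\[
\cW=\omega^h(\Xi(h))\cap\omega^0(\Xi(0)),\qquad
\xi^{KG}=(\omega^h)^{-1}|_\cW,\qquad\xi^{NLS}=(\omega^0)^{-1}|_\cW,
\]
\[
\Psi^{KG}_\omega=\Psi(\cdot\,;\xi^{KG}(\omega),h),\qquad
\Psi^{NLS}_\omega=\Psi(\cdot\,;\xi^{NLS}(\omega),0).
\]
By Theorem \ref{kam}, $\psi_\omega$ and $\varphi_\omega$ are solutions and
\eqref{m1} holds. The NLS objects are built at $h=0$, so they do not depend on
$c$.

We turn to \eqref{m3}. Let $C_3$ be a large constant, and let $\xi\in\Xi_0$ be
at distance at least $C_3h$ from the boundary. The map
\[
\xi'\mapsto\xi+(gA)^{-1}\big(E^h(\xi)-E^0(\xi')\big)
\]
is a contraction of the closed ball of radius $C_3h$ around $\xi$ into itself.
Its fixed point satisfies $\omega^0(\xi')=\omega^h(\xi)$. Hence
$\Xi_0\setminus\xi^{KG}(\cW)$ is covered by three sets: the boundary layer of
width $C_3h$, the set $\Xi_0\setminus\Xi(h)$, and the set
$(\omega^h)^{-1}\big(\omega^0(\Xi_0\setminus\Xi(0))\big)$. Their total measure
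is $\lesssim(h+\gamma)R^{2N-2}$. Exchanging $h$ and $0$ gives the same bound
for $\xi^{NLS}$. As $|\Xi_0|=R^{2N}$, this is \eqref{m3}. In particular,
$|\cW|>0$ when $R$ is small and $cR$ is large.

Finally, let $\omega\in\cW$, $\xi=\xi^{KG}(\omega)$ and
$\xi'=\xi^{NLS}(\omega)$. Then
\[
|\xi-\xi'|\lesssim|\omega^0(\xi)-\omega^0(\xi')|
=|\omega^0(\xi)-\omega^h(\xi)|\lesssim h .
\]
With $\theta=(\omega+c^2\one)t$, identity \eqref{k3} gives
\[
e^{\im c^2t}\psi_\omega(t)-\varphi_\omega(t)
=e^{\im c^2t}\big(\Psi(\theta;\xi,h)-\Psi(\theta;\xi',0)\big).
\]
By \eqref{k2} the norm of this difference is $\lesssim h/R$ for every $t$,
which is \eqref{m2}. \qed

\subsection{Proof of Corollary \ref{cor}}

If $c\ge R^{-73/72}$, then $(cR)^{-2}\le R^{1/36}$. So Theorem \ref{main}
applies for small $R$, and gives the bounds $CR^{1/12}$ and $CR^{1/36}$. For
$\sigma\in[0,1]$ we have $\|\cdot\|_{a,p-4\sigma}\le\|\cdot\|_{a,p}$ and
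\[
(cR)^{-2}\le R^{\frac{1-\sigma}{36}}(cR)^{-2\sigma}
=R^{\frac1{36}-\frac{146}{72}\sigma}c^{-2\sigma}
\le R^{\frac1{36}-\frac{215}{72}\sigma}c^{-2\sigma}.
\]
Thus the last estimate follows from \eqref{m2}. \qed

\end{document}
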